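\documentclass[10pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[Counting diagonal quartic surfaces]{Counting diagonal quartic surfaces with Picard number one and infinitely many rational points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{diagonal quartic surface, Picard number, Selmer group, rational points}

\begin{abstract}
Bremner, Choudhry and Ulas showed that infinitely many diagonal quartic surfaces
\[ax^4+by^4+cz^4+dw^4=0\]
have Picard number one over $\Q$ and infinitely many rational points. We show that $\gg T^3/(\log T)^{c_0}$ pairwise non-isomorphic such surfaces have integer coefficients bounded by $T$, where $c_0$ is an absolute constant. For every fixed form $ax^4+by^4+cz^4$ with a rational zero satisfying $xyz\ne0$, we obtain $\gg T/\sqrt{\log T}$ values of $d$, which is the exact order of magnitude for their construction. The proofs use the recent $2$-converse theorem for the curves $y^2=x^3+Dx$.
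\end{abstract}

\maketitle

\section{Introduction}

Van Luijk \cite{vL} constructed quartic surfaces over $\Q$ with geometric Picard number one and infinitely many rational points. Bremner, Choudhry and Ulas \cite{BCU} considered the corresponding question for the surfaces
\begin{equation}\label{S}
\cS:\;ax^4+by^4+cz^4+dw^4=0,\qquad a,b,c,d\in\Z\setminus\{0\},
\end{equation}
where the Picard number $\rho(\cS)$ is now the rank of the Picard group over $\Q$. Let $\mathcal N(T)$ be the number of $\Q$-isomorphism classes of surfaces \eqref{S} with $|a|,|b|,|c|,|d|\le T$, with $\rho(\cS)=1$, and with $\cS(\Q)$ infinite. The main theorem of \cite{BCU} says that $\mathcal N(T)\to\infty$. We prove that
\begin{equation}\label{main}
\mathcal N(T)\gg\frac{T^3}{(\log T)^{c_0}}
\end{equation}
for an absolute constant $c_0$. Our surfaces satisfy $a+b+c=0$, and within that family the exponent $3$ is best possible.

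The construction of \cite{BCU} starts from a rational point on $ax^4+by^4+cz^4=0$. The tangent line at this point determines a plane section of $\cS$ of genus one. A rational point is then forced on to the section by taking $d$ to be a value of a quadratic polynomial. No count is made in \cite{BCU}; for fixed $a,b,c$, clearing denominators in these values gives $T^{1/2+o(1)}$ integers $d$ up to $T$. We use the same curve, but prove its solubility by descent, without knowing a point in advance.

An identity from Elkies's work on near misses to Fermat's equation \cite{Elk},
\[(192v^8-24v^4-1)^4+(192v^7)^4=(192v^8+24v^4-1)^4+12(2v)^4,\]
is also relevant. On putting $v^4=rt^4/s$ it gives a rational curve on $rsx^4+s^2y^4=rsz^4+12r^2w^4$. By Lemma \ref{pic} below, this surface has Picard number one when $3\nmid rs$, and the number of such surfaces with coefficients up to $T$ has order $T$. The results of Swinnerton-Dyer \cite{SD1} and of Logan, McKinnon and van Luijk \cite{LMvL} concern the case $abcd=\square$. There $\rho(\cS)\ge2$, and only $O(T^{2+\varepsilon})$ surfaces occur. To our knowledge \eqref{main} is new even without the condition on the Picard number.

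The idea of producing points by making a Selmer group as small as possible is Swinnerton-Dyer's; see \cite{SD1}. His method assumes that Tate--Shafarevich groups are finite. As in the work of Colliot-Th\'el\`ene and Skorobogatov \cite{CS}, we replace this assumption by a converse to the theorem of Gross--Zagier and Kolyvagin. The converse we need is quoted as Theorem \ref{conv}, and its sources are preprints. Lowering Selmer ranks by auxiliary primes follows Mazur and Rubin \cite{MR}, and treating the ranks as a random walk follows \cite{SD2,KMR}.

The paper is arranged as follows. Section \ref{sec2} recalls the curve and determines the Picard number. Section \ref{sec3} gives a criterion for the curve to have infinitely many rational points, together with an explicit example. Section \ref{sec4} estimates how often the criterion holds, and Section \ref{sec5} deduces the two counting theorems. The last section says what remains open.

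\section{The construction}\label{sec2}

Let $x_0,y_0,z_0$ be non-zero integers with $ax_0^4+by_0^4+cz_0^4=0$, and put
\[A=ax_0^4,\quad B=by_0^4,\quad C=cz_0^4,\quad N=A^2+AB+B^2>0.\]
Since $A+B+C=0$, we have the identity
\[A(s+C-B)^4+B(s+A-C)^4+C(s+B-A)^4=-27ABC(2s^2+N).\]
Substitute $x=x_0(s+C-B)$, $y=y_0(s+A-C)$, $z=z_0(s+B-A)$. This identifies the section of $\cS$ by its tangent plane at $(x_0,y_0,z_0,0)$, with that point removed, with the curve
\begin{equation}\label{C}
\mathcal C:\;dw^4=27ABC(2s^2+N).
\end{equation}
This is the curve of \cite[Section 3]{BCU}. We write $N=Mg^2$ with $M$ squarefree and $g\ge1$. The integer $M$ is odd, because $2$ is inert in $\Q(\sqrt{-3})$.

\begin{lem}\label{pic}
If an odd prime $q\nmid abc$ divides $d$ exactly once, then $\rho(\cS)=1$. If two surfaces \eqref{S} of Picard number one are isomorphic over $\Q$, then their products $abcd$ agree modulo squares.
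\end{lem}

\begin{proof}
The maximal unramified extension of $\Q_q$ contains the eighth roots of unity, and over it $\cS$ is isomorphic to $x^4+y^4+z^4+qw^4=0$. An element of inertia that multiplies $q^{1/4}$ by $i$ therefore permutes the $48$ lines as one of the automorphisms $w\mapsto\pm iw$ does. These lines span $\operatorname{Pic}(\overline{\cS})\otimes\Q$; see \cite{PS}. Hence every Galois invariant class is fixed by that automorphism, and comes from the quotient $\mathbb P^2$. This proves the first statement.

An isomorphism between quartic surfaces of Picard number one preserves the hyperplane class, and so is linear. The second statement follows on comparing Hessians, since the Hessian of \eqref{S} is $12^4abcd(xyzw)^2$.
\end{proof}

\section{Descent on the quartic curve}\label{sec3}

All dimensions are over $\mathbb F_2$, and $\perp$ refers to the Hilbert symbol $(\ ,\ )_v$. Suppose given a subgroup $W_v\subset\Q_v^*/\Q_v^{*2}$ for each place $v$, equal to the group of unit classes for almost all $v$. Let $G$ and $G^*$ be the groups of classes in $\Q^*/\Q^{*2}$ that lie in every $W_v$ and in every $W_v^\perp$, respectively. The Greenberg--Wiles formula \cite[Theorem 8.7.9]{NSW} gives
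\begin{equation}\label{GW}
\dim G-\dim G^*=\sum_v(\dim W_v-1).
\end{equation}

For a non-zero integer $D$, let $E_D$ be the curve $y^2=x^3+Dx$. Let $L_v(D)$ be the set of square classes $\delta$ for which
\[Y^2=\delta X^4+(D/\delta)Z^4\]
has a non-zero solution over $\Q_v$. Let $\Sel(D)$ be the group of rational classes lying in every $L_v(D)$, and let $I(D)$ be the subgroup for which there is a non-zero rational solution. We use the following facts about descent by $2$-isogeny; see \cite[Chapter X]{Sil} and \cite{Cas}.

\begin{itemize}
\item[(D1)] $L_v(D)$ is a group containing $D$, and $L_v(-4D)=L_v(D)^\perp$. For $p\nmid2D$, the group $L_p(D)$ consists of the unit classes.
\item[(D2)] The rank of $E_D(\Q)$ is $\dim I(D)+\dim I(-4D)-2$.
\item[(D3)] The number $\dim\Sel(D)+\dim\Sel(-4D)-2$ exceeds the $\Z_2$-corank of the $2^\infty$-Selmer group of $E_D$ by an even non-negative integer.
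\end{itemize}

The next result is a case of the main theorems of Kriz \cite{Kriz} and of Fan and Wan \cite{FW}, combined with the theorem of Gross--Zagier and Kolyvagin. It is also a case of \cite{OA}.

\begin{thm}\label{conv}
If the $2^\infty$-Selmer group of $E_D$ over $\Q$ has $\Z_2$-corank one, then $E_D(\Q)$ has rank one.
\end{thm}

Fix an odd squarefree integer $M\ge1$. Call an odd prime $\ell$ \emph{split} if $(-2M/\ell)=1$. A \emph{system} $\sigma$ consists of a squarefree product $n$ of split primes, together with a class $\pi_\ell\in\Q_\ell^*/\Q_\ell^{*2}$ of odd valuation for each $\ell\mid n$. There are two choices for each $\pi_\ell$. To $\sigma$ we attach the groups
\[W_\infty=\langle-1\rangle,\quad W_2=\langle-2M,1+2M\rangle,\quad W_p=\langle-2M\rangle\ \ (p\mid M),\quad W_\ell=\langle\pi_\ell\rangle\ \ (\ell\mid n),\]
and we take the unit classes at all other primes. Put $r(\sigma)=\dim G^*$.

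Since $\dim W_2=2$, formula \eqref{GW} gives $\dim G=r(\sigma)+1$. As $-2M\in G$, the subgroup $G^+$ of positive classes in $G$ has dimension $r(\sigma)$. Both $G^+$ and $G^*$ are represented by positive divisors of $2Mn$. In particular $r(\sigma)\le\omega(2Mn)$, where $\omega$ counts distinct prime factors.

\begin{lem}\label{step}
Let $\sigma'$ be obtained from $\sigma$ by adjoining a split prime $\ell\nmid n$ and a class $\pi_\ell$.
\begin{itemize}
\item[(i)] We always have $r(\sigma')\le r(\sigma)+1$.
\item[(ii)] If $G^+$ contains a non-residue modulo $\ell$, then $r(\sigma')\le r(\sigma)$. If $G^*$ contains one as well, then $r(\sigma')=r(\sigma)-1$.
\item[(iii)] If $r(\sigma)=0$, then $r(\sigma')=0$ for at least one choice of $\pi_\ell$.
\end{itemize}
\end{lem}

\begin{proof}
Let $H$ be the group of classes lying in $W_v^\perp$ for all $v\ne\ell$. Then $G^*$ consists of the elements of $H$ of even valuation at $\ell$. The corresponding group for $\sigma'$ consists of the elements of $H$ that lie in $\langle-\pi_\ell\rangle$ at $\ell$. This gives (i). If $G^*$ is trivial, then $H$ has at most one non-trivial element. That element has odd valuation at $\ell$, so it lies in $\langle-\pi_\ell\rangle$ for only one choice of $\pi_\ell$. This gives (iii).

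For (ii), let $\delta\in G^+$ be a non-residue and let $\gamma\in H$. Then $(\gamma,\delta)_v=1$ for all $v\ne\ell$, and hence also for $v=\ell$. So $\gamma$ has even valuation at $\ell$. Thus $H=G^*$, and the new group is $\{\gamma\in G^*:(\gamma/\ell)=1\}$.
\end{proof}

A system with $r(\sigma)=0$ produces soluble curves once one more prime is added.

\begin{prop}\label{sol}
Suppose that $r(\sigma)=0$, and let $q\nmid2Mn$ be a prime such that
\begin{equation}\label{q}
nq\equiv1+2M\pmod 8,\qquad \Big(\frac{nq}{p}\Big)=1\ \ (p\mid M),\qquad -2Mnq\in\pi_\ell\ \ (\ell\mid n).
\end{equation}
Then, for every divisor $t$ of $Mn$, the curve $Y^2=nqX^4-2Mt^2$ has infinitely many rational points.
\end{prop}

\begin{proof}
Put $\alpha=nq$, $\beta=-2Mt^2$ and $D=\alpha\beta$. We first check that $Y^2=\alpha X^4+\beta Z^4$ is everywhere locally soluble. At infinity and at the primes dividing $M$, the coefficient $\alpha$ is a square. At the primes dividing $n$, the coefficient $\beta$ is a square. At $2$ we have $\alpha+\beta\equiv1\pmod8$, and (D1) deals with the primes not dividing $D$. It follows that $(\alpha,\beta)_v=1$ for all $v\ne q$, and hence for $v=q$. So $\beta$ is a square in $\Q_q$, and the curve is soluble there too.

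Thus $\alpha,\beta,D\in\Sel(D)$, and $L_v(D)\supset W_v$ for all $v\neq q$. By (D1), an element of $\Sel(-4D)$ of even valuation at $q$ lies in $G^*$, and so is trivial. The class $-D$ lies in $\Sel(-4D)$ and has odd valuation at $q$. Hence $\dim\Sel(-4D)=1$.

Every prime $p\mid D$ divides $D$ to an odd power, so $L_p(D)$ is orthogonal to the non-trivial class $-D$. Therefore $\dim L_2(D)\le2$, and $\dim L_v(D)\le1$ for $v\ne2$. Now \eqref{GW} gives $\dim\Sel(D)\le2$, so that $\Sel(D)=\langle\alpha,\beta\rangle$ has dimension two.

By (D3) the Selmer corank is one, and by Theorem \ref{conv} the rank is one. Then (D2) forces $I(D)=\Sel(D)$. The smooth model of our curve therefore has a rational point. It is isomorphic to its Jacobian, which is isogenous to $E_D$ and so has rank one.
\end{proof}

The conditions \eqref{q} prescribe the class of $q$ modulo $8$ and the symbol $(q/p)$ for each $p\mid Mn$. Different choices of the $\pi_\ell$ give disjoint sets of primes $q$.

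\begin{exam}
Take $M=3$ and $n=1$. The classes $2$ and $3$ do not lie in $W_3^\perp=\langle6\rangle$, and $(6,7)_2=-1$. Hence $r(\sigma)=0$, and \eqref{q} says that $q\equiv7\pmod{24}$. For $(A,B,C,d)=(1,1,-2,-3q)$, the curve \eqref{C} is $(6s)^2=qw^4-54$, which is the case $t=3$. Consequently, for \emph{every} prime $q\equiv7\pmod{24}$ the surface
\[x^4+y^4=2z^4+3qw^4\]
has Picard number one and infinitely many rational points. For $q=7$, one of these points is $(161,163,1,90)$.
\end{exam}

\section{Auxiliary primes}\label{sec4}

From now on $T$ is large and $\lambda=\log T$. We need primes to be equidistributed with respect to characters of conductor as large as $T^7$, so we set aside a sparse set of conductors. Let $\cE$ be the set of integers $f$ with $\lambda^{20}<f\le T^7$ such that, for some real primitive character $\chi$ of conductor $f$, the function $L(s,\chi)$ has a zero with $\Re s\ge0.99$ and $|\Im s|\le f$.

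By Jutila's density theorem \cite[Theorem 1]{Jut}, the $L$-functions of the primitive characters of conductor at most $Q$ have altogether $O((Q^2H)^{0.03})$ zeros with $\Re s\ge0.99$ and $|\Im s|\le H$, for $H\ge1$. Taking $H=Q$ gives
\begin{equation}\label{sparse}
\#\{f\in\cE:f\le Q\}\ll Q^{1/10}.
\end{equation}

\begin{lem}\label{char}
Fix $\varepsilon,K>0$. Uniformly for real primitive non-principal characters $\chi$ of conductor $f\le T^7$ with $f\notin\cE$, we have
\[\sum_{p\le x}\chi(p)\ll\frac{x}{\lambda^K}\quad(\exp(\lambda^\varepsilon)\le x\le T),\qquad \sum_{p\le x}\frac{\chi(p)}p=o(\log\lambda)\quad(x\le T).\]
\end{lem}

\begin{proof}
We may suppose that $K\ge20$. For $f\le\lambda^{K+2}$, the first bound is the Siegel--Walfisz theorem. For larger $f$, there is no zero with $\Re s\ge0.99$ and $|\Im s|\le\lambda^{K+2}$. The explicit formula \cite[Chapter 5]{IK}, truncated at this height, gives $\psi(x,\chi)\ll x^{0.99}\lambda^{O(1)}+x\lambda^{-K}$, and we sum by parts.

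In the second sum, the primes below $\exp(\lambda^\varepsilon)$ contribute at most $\varepsilon\log\lambda+O(1)$. The others contribute $O(1)$ by the first bound, and $\varepsilon$ is arbitrary.
\end{proof}

\begin{prop}\label{count}
There are absolute constants $z_0,\eta>0$ such that the following holds for all large $T$. Let $M\geq 1$ be odd and squarefree, and let $P$ be a squarefree product of split primes. Suppose that $n_0=2MP$ satisfies
\begin{equation}\label{hyp}
n_0\le T^5,\qquad\omega(n_0)\le10\log\lambda,\qquad\sum_{f\in\cE}\Big(\frac{\gcd(f,n_0)}f\Big)^{1/2}\le\frac1\lambda.
\end{equation}
Let $\cL$ be the set of split primes in $(z_0,T^\eta]$ not dividing $P$, and put $\mu=\sum_{\ell\in\cL}1/\ell$. Then $\mu=(\frac12+o(1))\log\lambda$. Further, if $T^{3/4}\le R\le T$ and $k$ is an integer with $21\omega(n_0)+9\le k\le300\log\lambda$, then the curve
\[Y^2=PmX^4-2MP^2\]
has infinitely many rational points for
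\[\gg2^{-\omega(n_0)}\,\frac{\mu^k}{k!}\,\frac R\lambda\]
positive squarefree integers $m\le R$ that are prime to $n_0$ and have exactly $k+1$ prime factors, one of them greater than $T^{1/3}$. The estimates are uniform in $M,P,R,k$.
\end{prop}

\begin{proof}
Call an even squarefree integer $h$ \emph{regular} if $h\le T^6$ and no element of $\cE$ divides $4h$. For such an $h$, Lemma \ref{char} applies to every non-principal real primitive character of conductor dividing $4h$. Also $\sum_{p\mid h}1/p=o(\log\lambda)$.

By \eqref{hyp}, the integer $n_0$ is regular. Applying Lemma \ref{char} to the character of $\Q(\sqrt{-2M})$ gives the estimate for $\mu$, for any fixed $z_0$ and $\eta<1$. In particular $k/\mu\le700$ for large $T$.

\smallskip
\emph{Random systems.} Fix a system $\sigma_0$ with $n=P$. Choose $\ell_1,\dots,\ell_k\in\cL$ independently, giving $\ell$ probability $1/(\mu\ell)$. Choose each class $\pi_{\ell_j}$ by an independent fair coin, and put $n_j=n_0\ell_1\cdots\ell_j$. Say that stage $j$ is \emph{good} if $\ell_1,\dots,\ell_j$ are distinct, their product is at most $T^{1/4}$, and $n_j$ is regular. If a stage is good, so are all earlier stages.

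Stage $k$ can fail to be good in three ways. A prime is repeated with probability at most
\[\frac{k^2}{\mu^2}\sum_{\ell>z_0}\frac1{\ell^2}\ll\frac1{z_0}.\]
The expectation of $\log(\ell_1\cdots\ell_k)$ is $(k/\mu)\sum_{\ell\in\cL}(\log\ell)/\ell\ll\eta\lambda$, so the product exceeds $T^{1/4}$ with probability $O(\eta)$. Finally, let $f\in\cE$. The integer $f'=f/\gcd(f,4n_0)$ is odd and squarefree. If $f\mid4n_k$, then every prime factor of $f'$ occurs among the $\ell_j$, which has probability at most
\[700^{\omega(f')}/f'\ll(f')^{-1/2}.\]
By \eqref{hyp}, the sum of these probabilities is $O(1/\lambda)$. We can therefore fix $z_0$ and $\eta$ so that, for large $T$, stage $k$ fails to be good with probability less than $5^{-9}/4$.

\smallskip
\emph{The ranks.} If stage $j$ is good, let $\sigma_j$ be the system obtained from $\sigma_0$ by the first $j$ choices, and put $r_j=r(\sigma_j)$. Otherwise put $r_j=0$.

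Condition on the first $j$ choices, and suppose that stage $j$ is good. Let $\delta_1,\dots,\delta_u$, with $u\le4$, be positive divisors of $n_j$ that are independent modulo squares. They remain independent after adjoining the negative number $-2M$. By Lemma \ref{char}, the symbols $(\delta_i/\ell_{j+1})$ take each of their $2^u$ sets of values with probability $2^{-u}+o(1)$.

If $r_j\ge1$, apply this to a non-trivial element of $G^+$ and a non-trivial element of $G^*$. Whether or not they coincide, both are non-residues with probability at least $1/4+o(1)$. If $r_j\ge4$, apply it also to four independent elements of $G^+$. Lemma \ref{step} now shows that $r_{j+1}\le r_j+1$ always, and that:
\begin{itemize}
\item[(a)] if $r_j\ge1$, then $r_{j+1}<r_j$ with probability at least $1/5$;
\item[(b)] if $r_j\ge4$, then $r_{j+1}>r_j$ with probability at most $1/15$;
\item[(c)] if $r_j=0$, then $r_{j+1}=0$ with probability at least $1/2$.
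\end{itemize}
Our convention at stages that are not good preserves all these statements.

For $r_j\ge4$, the conditional expectation of $2^{r_{j+1}}$ is at most $(1+\frac1{15}-\frac1{10})2^{r_j}$. For $r_j\le3$, it is at most $16$. Hence
\[\mathbb E(2^{r_{j+1}})\le\tfrac{29}{30}\,\mathbb E(2^{r_j})+16,\qquad\text{and so}\qquad\mathbb E(2^{r_j})\le480+2^{r_0}\big(\tfrac{29}{30}\big)^j.\]
Now $(29/30)^{21}<1/2$ and $k-9\ge21r_0$. Thus $\mathbb E(2^{r_{k-9}})\le481$, and $r_{k-9}\le9$ with probability greater than $1/2$. Using (a) and (c) for the last nine steps, we find that $r_k=0$ with probability at least $5^{-9}/2$.

With probability at least $5^{-9}/4$, therefore, stage $k$ is good and $r(\sigma_k)=0$. Write $m'=\ell_1\cdots\ell_k$. Each system of this kind occurs with probability $k!/(2^k\mu^km')$. Summing over these systems gives
\begin{equation}\label{mass}
\sum_{\sigma_k}\frac1{m'}\gg\frac{2^k\mu^k}{k!}.
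\end{equation}

\smallskip
\emph{The last prime.} Fix one of these systems and put $x=R/m'\ge T^{1/2}$. We count the primes $q\in(x/2,x]$, not dividing $n_k$, that satisfy \eqref{q} with $n=Pm'$. The indicator function of \eqref{q} is an average, with signs, of $2^{\omega(n_0)+k+1}\le\lambda^{216}$ distinct real characters modulo $4n_k$. The principal character occurs with positive sign. Since $n_k$ is regular, the prime number theorem and Lemma \ref{char} with $K=220$ give
\[\gg2^{-\omega(n_0)-k}\frac{R}{m'\lambda}\]
such primes. For each of them, Proposition \ref{sol} with $t=P$ applies to $m=m'q$. Since $q>T^{1/3}>m'$, the integer $m$ determines $q$ and $m'$. It then determines the system, by \eqref{q}. Summing by means of \eqref{mass} completes the proof.
\end{proof}

\section{Counting the surfaces}\label{sec5}

We first keep three coefficients fixed.

\begin{thm}\label{fixed}
Let $a,b,c,x_0,y_0,z_0$ be non-zero integers with $ax_0^4+by_0^4+cz_0^4=0$. The number of non-zero integers $d$ with $|d|\le T$, such that $\rho(\cS)=1$ and the curve $\mathcal C\subset\cS$ has infinitely many rational points, is
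\[\asymp\frac{T}{\sqrt{\log T}}.\]
The implied constants depend on $a,b,c,x_0,y_0,z_0$.
\end{thm}

\begin{proof}
Suppose that \eqref{C} has a rational point. A prime $p\nmid6ABCN$ with $(-2N/p)=-1$ occurs to an even power in $2s^2+N$, and hence in $d$. By the classical estimate of Landau and Bernays, or by an upper bound sieve, there are $O(T/\sqrt\lambda)$ such $d$.

For the lower bound, put $d=216ABCg^2m$. Then \eqref{C} becomes
\[(2s/g)^2=m(2w)^4-2M.\]
Apply Proposition \ref{count} with $P=1$ and $R=T/(216|ABC|g^2)$. Here $n_0=2M$ is fixed, and $\sum_{f\in\cE}f^{-1/2}\ll\lambda^{-8}$ by \eqref{sparse}. So \eqref{hyp} holds for large $T$. Mertens's theorem for arithmetic progressions gives $\mu=\frac12\log\lambda+O(1)$.

The sum of $\mu^k/k!$ over the permitted values of $k$ is $(1+o(1))e^\mu\gg\sqrt\lambda$. Different $k$ give different $m$, so we obtain $\gg T/\sqrt\lambda$ values of $d$. For large $T$, the prime factor of $m$ exceeding $T^{1/3}$ does not divide $6ABCg$. Hence $\rho(\cS)=1$ by Lemma \ref{pic}.
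\end{proof}

The uniformity in Proposition \ref{count} allows all four coefficients to vary.

\begin{thm}\label{all}
There is an absolute constant $c_0$ with the following property. For large $T$, there are $\gg T^3/(\log T)^{c_0}$ pairwise non-isomorphic surfaces \eqref{S} over $\Q$ with $|a|,|b|,|c|,|d|\le T$ and $a+b+c=0$, each having Picard number one and infinitely many rational points.
\end{thm}

\begin{proof}
Consider triples of primes $p_1,p_2,p_3\in(T/4,T/2]$, all congruent to $1$ modulo $8$, with $p_1<p_2$ and $p_1+p_2=2p_3$. By the classical count of three-term progressions of primes (see, for example, \cite{GT}), there are $\gg T^2\lambda^{-3}$ of them. Take
\[(a,b,c)=(p_1,p_2,-2p_3),\qquad x_0=y_0=z_0=1,\qquad P=p_1p_2p_3.\]
Then $N=p_1^2+p_1p_2+p_2^2$ is a non-zero square modulo each $p_i$. Since $(-2/p_i)=1$, each $p_i$ is split. Also $n_0=2MP\le T^5$.

Let $\tau$ be the divisor function. We claim that, for every $e\ge1$,
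\begin{equation}\label{div}
\#\{\text{triples with }e\mid N\}\ll\tau(e)T^2/e.
\end{equation}
Indeed, $N$ is the norm of $p_1-p_2\zeta$, where $\zeta$ is a primitive cube root of unity. No rational prime divides this element, so if $e\mid N$ it lies in an ideal of $\Z[\zeta]$ of norm $e$. There are at most $\tau(e)$ such ideals. Each is principal, and so contains $O(T^2/e)$ non-zero elements of norm at most $T^2$.

We now discard four sets of triples.
\begin{itemize}
\item[(1)] Those with $\tau(N)>\lambda^6$. By \eqref{div}, the sum of $\tau(N)$ over all triples is $O(T^2\lambda^2)$, so there are $O(T^2\lambda^{-4})$ of them. The other triples satisfy $\omega(n_0)\le4+6\log\lambda/\log2\le10\log\lambda$.
\item[(2)] Those with $g>\lambda^8$. By \eqref{div} with $e=g^2$, there are $O(T^2\lambda^{-4})$ of them.
\item[(3)] Those in which some $p_i$ divides an element of $\cE$. By \eqref{sparse}, only $O(T^{7/10})$ primes greater than $T/4$ do so. This gives $O(T^{17/10})$ triples.
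\item[(4)] Those remaining that violate the last condition in \eqref{hyp}. For triples outside (3), we have $\gcd(f,n_0)\le2\gcd(f,N)$ for all $f\in\cE$. By \eqref{div}, the sum of $\gcd(f,N)^{1/2}$ over all triples is $O(f^{1/10}T^2)$. So the total, over these triples, of the sum in \eqref{hyp} is
\[\ll T^2\sum_{f\in\cE}f^{-2/5}\ll T^2\lambda^{-6},\]
by \eqref{sparse}. Thus $O(T^2\lambda^{-5})$ triples violate the condition.
\end{itemize}
There remain $\gg T^2\lambda^{-3}$ triples, all satisfying \eqref{hyp} and $g\le\lambda^8$.

For each of them put $d=-27g^2m$. Since $ABC=-2P$, the curve \eqref{C} becomes
\[(2Ps/g)^2=Pmw^4-2MP^2.\]
Apply Proposition \ref{count} with $R=T/(27g^2)$ and $k=\lfloor300\log\lambda\rfloor$. We have $\mu^k/k!\ge(\mu/k)^k\ge700^{-k}$. Hence there are $\gg T\lambda^{-c_1}$ values of $m$ for which $\cS(\Q)$ is infinite, where $c_1$ is absolute. The prime factor of $m$ exceeding $T^{1/3}$ does not divide $6gP$, so $\rho(\cS)=1$ by Lemma \ref{pic}.

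Finally, the class of $abcd=54g^2Pm$ modulo squares determines the squarefree integer $Pm$. Since $m<T/4<p_i$, it determines both the triple and $m$. By Lemma \ref{pic} the surfaces are pairwise non-isomorphic, and the theorem follows with $c_0=c_1+3$.
\end{proof}

\section{Final remarks}

We have not tried to make $c_0$ small. The use of the Siegel--Walfisz theorem makes the range of $T$ ineffective. Theorem \ref{conv} enters only in Proposition \ref{sol}, where finiteness of the $2$-primary part of the Tate--Shafarevich group of $E_D$ would serve equally well.

Two natural stronger statements are not proved here. The first is that $\mathcal N(T)\gg T^4$. Theorem \ref{fixed} shows that, for fixed $a,b,c$, finitely many curves \eqref{C} account only for a set of $d$ of density zero. The second is that some diagonal quartic surface of Picard number one over $\Q$ has a Zariski dense set of rational points. By Faltings's theorem, the curve $ax^4+by^4+cz^4=0$ has finitely many rational points, so a given surface carries only finitely many curves \eqref{C}. Both statements therefore require a different source of rational points.

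\end{document}
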